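# Exact shadow degeneracies and thin-disk brightening of the Kerr–Sen black hole in Einstein–Maxwell–dilaton–axion gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thin disk and the shadow of the Kerr–Sen black hole analytically, for all subextremal parameters. We prove that the energy flux and temperature at every radius, the face-on spectrum and the radiative efficiency increase strictly with the dilaton parameter $r_2$. In a homogeneous plasma the shadow is an intersection of explicit circular discs. It grows with the plasma parameter and shrinks with $r_2$ at every spin $a$ and inclination $\theta_0$. This representation reveals a permutation symmetry of the vacuum shadow. As a consequence, every Kerr shadow with $a\cos\theta_0\neq0$ is exactly the shadow of a charged Kerr–Sen black hole of larger mass. We classify all such coincidences. A noncircular Kerr–Sen vacuum shadow is a Kerr shadow if and only if $r_2=0$ or $r_2=6|a\cos\theta_0|$, and it is a Kerr–Newman shadow if and only if $r_2\le6|a\cos\theta_0|$. In plasma these conditions become $r_2=0$ and $r_2\le2|a\cos\theta_0|$. We discuss the consequences for M87\* and Sgr A\*.

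## I. INTRODUCTION

The Event Horizon Telescope (EHT) images of M87\* and Sgr A\* [1,2] allow the geometry near a black hole (BH) to be compared with observation. Two standard theoretical tools are the thin-disk model of Novikov, Page and Thorne [3] and the shadow [4], whose calculation extends to a cold plasma [5]. To test a theory of gravity with them, one must know how they depend on the parameters, and whether different BHs can give the same signal.

The Kerr–Sen solution [6] of Einstein–Maxwell–dilaton–axion (EMDA) gravity is a common test case. Its continuum spectrum was studied in Ref. [7] and its shadow in Ref. [8]. Feng, Yang and Chen [9] found, for sampled parameters, that the disk brightens with the dilaton parameter $r_2$. They also found that the edge-on shadow shrinks with $r_2$ and grows with the homogeneous plasma parameter $k$, and that the EHT bounds on Kerr–Sen and Kerr–Newman BHs are close. Sahoo and Banerjee [10] extended the EHT comparison to other inclinations and plasma profiles. Xavier et al. [11] found numerically that the Kerr–Sen shadow is slightly larger than the Kerr–Newman shadow with the same parameters. Yan, Li and Yue [12] showed that the two families agree to first order in the squared charge.

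Uniqueness of the shadow has been studied mainly in general relativity. Mars, Paganini and Oancea [13] excluded continuous degeneracies for Kerr–Newman BHs seen off the axis, and found one involving the NUT charge. Hioki and Miyamoto [14] studied the Kerr–Newman shadow seen from infinity, and Hioki [15] proved that a segment of a Kerr critical curve fixes the spin and inclination. Metrics with exactly Kerr shadows have been constructed by retaining the structure of the Kerr spherical photon orbits [16,17]. We know of no earlier exact degeneracy between the Kerr–Sen solution and the Kerr or Kerr–Newman solution.

In this paper we prove the trends of Ref. [9] on the whole subextremal parameter space (Results 1–3). We then find all exact coincidences among noncircular Kerr, Kerr–Newman and Kerr–Sen shadows (Results 4 and 5). In particular, even a perfect measurement of the size and shape of a vacuum shadow need not determine whether $r_2$ vanishes.

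Section II fixes the geometry. Section III treats the disk and Sec. IV the shadow. Section V applies the results to the EHT data, and Sec. VI concludes. We use geometrized units and the signature $(-,+,+,+)$.

## II. KERR–SEN BLACK HOLE IN EMDA GRAVITY

The Einstein-frame metric is [6,9]

$$
ds^2=-\Big(1-\frac{2Mr}{\Sigma}\Big)dt^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2-\frac{4aMr}{\Sigma}\sin^2\theta\,dt\,d\phi+\Big(W+\frac{2Mra^2\sin^2\theta}{\Sigma}\Big)\sin^2\theta\,d\phi^2, \tag{1}
$$

with

$$
W=r(r+r_2)+a^2,\qquad \Sigma=W-a^2\sin^2\theta,\qquad \Delta=W-2Mr. \tag{2}
$$

Here $r_2=Q^2/M$, where $Q$ is the electric charge. We write $b=r_2/2$ and assume throughout that

$$
b\ge0,\qquad |a|<M-b. \tag{3}
$$

The event horizon is at $r_++b=M+\sqrt{(M-b)^2-a^2}$. The Kerr BH is the case $b=0$.

We also consider the Kerr–Newman BH with $a^2+Q^2<M^2$. For it, $W=r^2+a^2$, $\Sigma=W-a^2\sin^2\theta$ and $\Delta=W-2Mr+Q^2$.

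## III. PHYSICAL PROPERTIES OF THE THIN DISK

In this section $M=1$, and $a<0$ describes a counter-rotating disk. We put

$$
y=\sqrt{r+b},\qquad \rho=y^2+b=r+r_2 .
$$

Outside the horizon $y>1$. The estimates below use $y>1$ and $|a|<1-b$ repeatedly.

### A. Timelike circular geodesics

An equatorial circular orbit with angular velocity $\Omega$ has redshift factor $N=1/u^t$, where

$$
N^2=1-[\rho(\rho-2b)+a^2]\,\Omega^2-\frac2\rho(1-a\Omega)^2. \tag{4}
$$

The orbit is geodesic when this expression is stationary in $\rho$. The angular velocity, specific energy and specific angular momentum are then

$$
\Omega=\frac1{y\rho+a},\qquad E=\frac{n}{\sqrt D},\qquad L=\frac{(y-a)^2-b^2+y^2(y^2-1)}{\sqrt D}>0, \tag{5}
$$

and $N=E-\Omega L=\Omega\sqrt D$. Here

$$
n=y\rho-2y+a,\qquad D=\rho P,\qquad P=y^4+(b-3)y^2+2ay+b. \tag{6}
$$

Differentiation gives $dE/dy=S/D^{3/2}$, with

$$
S=n_yD-\tfrac12nD_y=y^6+3(b-2)y^4+8ay^3+3(b^2-a^2)y^2+b(b^2-2b-a^2). \tag{7}
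$$

Expanding the polynomials verifies three identities:

$$
B\equiv D-n^2=\rho^2-(2y-a)^2,\qquad S_y=6yB,\qquad S+2D=(3y^2+b)B. \tag{8}
$$

Write $P=P_e-2(1-b-a)y$, where $P_e=(y-1)^2(y^2+2y+b)$. The function $P_e/y$ increases from $0$ to $\infty$ on $y\ge1$. So $P$ has exactly one zero there, the photon orbit, and $D>0$ beyond it.

At the photon orbit $S=-(3y^2+b)n^2$. This is strictly negative: $D=n=0$ would give $\rho=2y-a$, and then $n=(y-1)\rho\ne0$. Beyond the photon orbit, Eq. (8) gives

$$
\frac{d}{dy}\,\frac{S}{3y^2+b}=\frac{12yD}{(3y^2+b)^2}>0. \tag{9}
$$

Hence $S$ has exactly one zero $y_0$ in this range, and it is simple. This is the innermost stable circular orbit (ISCO), $r_{\rm isco}=y_0^2-b$. On the disk $y\ge y_0$ we have $S\ge0$, $D>0$ and $B>0$.

At $y_0$, Eq. (8) gives $1-E^2=B/D=2/(3y_0^2+b)$. Implicit differentiation of $S=0$, with $\partial_bS|_y=3\rho^2-4b-a^2$, gives

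$$
\frac{d}{db}(3y_0^2+b)=1-\frac{\partial_bS|_y}{B}=-\frac{2\rho^2+4(y_0^2-ay_0-b)}{B}<0. \tag{10}
$$

Note that $3y_0^2+b=3r_{\rm isco}+2r_2$. Finally, as $a\to1-b$ we have $P\to P_e$ and $S\to(y-1)^3(y^3+3y^2+3by+b)$. Both limits are positive for every $y>1$, so $y_0\to1$. Restoring $M$, we obtain the following.

**Result 1.** *The ISCO is unique, and the efficiency $\epsilon=1-E_{\rm isco}$ satisfies*

$$
\epsilon=1-\sqrt{1-\frac{2M}{3r_{\rm isco}+2r_2}}\;<\;1-\sqrt{\frac{2M+r_2}{6M+r_2}}. \tag{11}
$$

*The bound is approached at extremal prograde spin. At fixed $M$ and $a$, $r_{\rm isco}$ decreases strictly and $\epsilon$ increases strictly with $r_2$.*

For $r_2=0$ the equality in Eq. (11) is Bardeen's relation [18]. The bound decreases with $r_2$, so no Kerr–Sen disk reaches the extremal Kerr efficiency $1-1/\sqrt3$.

### B. Energy flux and temperature

For an accretion rate $\mathcal M$ and zero torque at the ISCO, the flux is [3,9]

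$$
F=-\frac{\mathcal M}{4\pi\sqrt{r\rho}}\,\frac{\Omega_{,r}}{N^2}\int_{r_{\rm isco}}^rN\,L_{,r}\,dr .
$$

Since $dE=\Omega\,dL$, we have $N\,dL=\kappa\,dy$ with $\kappa=S/D$. Therefore

$$
F=\frac{\mathcal M}{8\pi}\,\frac{3y^2+b}{y\sqrt{r\rho}\,D}\,I,\qquad
I=\int_{y_0}^y\kappa\,dy'=y-y_0-\frac12\sum_{i=1}^6n(y_i)\ln\frac{y-y_i}{y_0-y_i}. \tag{12}
$$

The $y_i$ are the roots of $D$, counted with multiplicity. The closed form follows by partial fractions from $\kappa=n_y-nD_y/(2D)$ and $\kappa(\infty)=1$.

Let a dot denote $\partial/\partial b$ at fixed $r$ and $a$, so that $\dot y=1/(2y)$ and $\dot\rho=2$. Write $I=\int\kappa\,dr/(2y)$. The moving endpoint does not contribute to $\dot I$, because $\kappa(y_0)=0$. Thus

$$
\frac{\dot F}{F}=\frac{\dot I-mI}{I},\qquad \dot I=\int_{y_0}^yK\,dy', \tag{13}
$$

where

$$
K=\dot\kappa-\frac{\kappa}{2y^2},\qquad m=\frac1{2y^2}+\frac{\dot D}{D}-w,\qquad w=\frac4{3y^2+b}-\frac1\rho. \tag{14}
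$$

We have $w\ge1/(3y^2)$, since this is equivalent to $b(5y^2-b)\ge0$. The two terms $\dot I$ and $mI$ compete, and we compare them in four steps, all for $y\ge y_0$.

*Step 1: a bound on $\kappa$.* The ratio $P/P_e$ is positive and increasing. Using this and $b<1$,

$$
\frac{yD_y}{D}\ge\frac{y(\rho P_e)_y}{\rho P_e}\ge\frac{2y^2}{y^2+1}+\frac{2y}{y-1}+\frac{2y}{y+1}\ge6+\frac2{y^2}. \tag{15}
$$

Together with Eq. (8), this gives

$$
D\,[4(1-\kappa)-y\kappa_y]=4D-4S-yS_y+S\,\frac{yD_y}{D}\ge4D+2S-yS_y=2bB\ge0 .
$$

So $y^4(1-\kappa)$ is nondecreasing, and

$$
1-\kappa\ge(y_0/y)^4. \tag{16}
$$

*Step 2: $m>0$ and $y^2m$ decreases.* From $\dot P=3y^2+b-2+a/y$ we find

$$
y^2m=\frac{31}6+\frac{4b}{3(3y^2+b)}+\frac ZD,\qquad
Z=(7-5b)y^4-5ay^3+b(13-5b)y^2-11aby-6b^2. \tag{17}
$$

Replacing $a$ by $1-b$ and using $y>1$ gives $Z\ge2y^4$, so $m>0$. In the same way,

$$
6Z-yZ_y\ge y^3\big[(14-10b)(y-1)-1+5b\big]-b(3+b)y^2\ge y^3(4y-5).
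$$

With Eq. (15), it follows that

$$
-yD\,(Z/D)_y\ge6Z-yZ_y+\frac{2Z}{y^2}\ge y^2(4y^2-5y+4)>0 .
$$

The middle term of $y^2m$ in Eq. (17) is nonincreasing, so $y^2m$ decreases.

*Step 3: $K>(1-\kappa)m$.* Since $0\le S<D$ and $w\ge1/(3y^2)$,

$$
D\,[K-(1-\kappa)m]=\dot S-\dot D-\frac{D}{2y^2}+(D-S)w\;\ge\;\dot S-\dot D-\frac{D+5S}{6y^2}. \tag{18}
$$

Here $\dot S-\dot D=y^4+(6b-4)y^2+7ay+5b^2-4b-4a^2-ab/y$. Six times the right side of Eq. (18) is therefore

$$
(9+19b)y^2+14b^2-22b-9a^2-\frac{8ab}{y}+\frac{b(9b-5b^2+5a^2)}{y^2}.
$$

The last term is nonnegative. The remaining terms exceed

$$
9+19b+14b^2-22b-9(1-b)^2-8b(1-b)=7b+13b^2\ge0 .
$$

*Step 4: integration.* Fix $y>y_0$ and put $u=y_0/y\in(0,1)$. Steps 1–3 give

$$
\dot I>y^2m(y)\int_{y_0}^y\frac{y_0^4}{y'^6}\,dy'=y\,m\,\frac{1-u^5}{5u},\qquad I\le y\Big(1-\frac{4u}3+\frac{u^4}3\Big).
$$

Consequently

$$
\dot I-mI>\frac{y\,m}{15u}\,(1-u)\,p(u),\qquad p(u)=3-12u+8(u^2+u^3+u^4). \tag{19}
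$$

The polynomial $p$ is convex on $[0,1]$. It lies above its tangent at $u=2/5$, which is exactly $0.0816+0.288u$. Hence $p>0$ and $\dot F>0$. The temperature $T\propto F^{1/4}$ increases as well.

### C. Continuum spectrum

Equation (4) is stationary in $\rho$, and $\partial N/\partial\Omega=-L$. Since $L>0$ and $\dot\Omega<0$,

$$
\dot N=\rho\,\Omega^2/N-L\dot\Omega>0. \tag{20}
$$

For a face-on disk, with light bending neglected as in Ref. [9], the spectral luminosity is

$$
\mathcal L(\nu)\propto\int_{r_{\rm isco}}^\infty\frac{\nu^3\,r\,dr}{e^X-1},\qquad X=\frac{h\nu}{k_BNT}. \tag{21}
$$

As $b$ increases, $NT$ increases at each radius and the range of integration grows. This proves the following.

**Result 2.** *Fix $M$, the accretion rate and a spin of either sign. Throughout the range (3), $F(r)$ and $T(r)$ increase strictly with $r_2$ at every $r>r_{\rm isco}$, and the spectrum (21) increases strictly at every frequency.*

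Equation (21) includes the factor $N^3$ required by the invariance of $I_\nu/\nu^3$. Reference [9] has $(\nu/N)^3$ in the numerator instead. In that convention the logarithmic derivative of the integrand is

$$
-3\frac{\dot N}{N}+\Big(\frac{\dot N}{N}+\frac{\dot T}{T}\Big)\frac{X}{1-e^{-X}},
$$

which is positive for $X\ge3$. The high-frequency excess reported there therefore holds for all $h\nu\ge3k_B\max_r(NT)$.

## IV. BLACK HOLE SHADOW IN A PLASMA ENVIRONMENT

### A. Hamilton–Jacobi equation

We restore $M$ and take $a\ge0$. The observer is at infinity, at inclination $\theta_0\in[0,\pi/2]$. The plasma frequency is $\omega_p^2=k\omega_0^2$, where $\omega_0=-p_t$ and $0\le k<1$. Put

$$
v=\sqrt{1-k},\qquad\lambda=1/v,\qquad s=a\sin\theta_0,\qquad z=a\cos\theta_0 .
$$

A Kerr–Sen *configuration* is a set of values $(M,b,z,s)$. It ignores the sign of $Q$ and reflections.

With $\xi=p_\phi/\omega_0$, the Hamilton–Jacobi equation $g^{\mu\nu}p_\mu p_\nu+\omega_p^2=0$ has the same form for both families [5,9,11]:

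$$
\Delta p_r^2+p_\theta^2+\omega_0^2\Big[-\frac{(W-a\xi)^2}{\Delta}+\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2+k\Sigma\Big]=0. \tag{22}
$$

The celestial coordinates are $\alpha=-\xi/(v\sin\theta_0)$ and $\beta=p_\theta/(v\omega_0)$, with the usual limit on the axis.

Define

$$
x=r+b,\quad c=z^2-b^2\quad\text{(Kerr–Sen)},\qquad\qquad x=r,\quad c=z^2\quad\text{(Kerr–Newman)}. \tag{23}
$$

In both cases

$$
\Sigma_0\equiv\Sigma|_{\theta_0}=x^2+c,\qquad \Delta=x^2-2Mx+Q^2+c+s^2 .
$$

Subextremality gives $Q^2+c+s^2<M^2$ and $Q^2<2M^2$. The horizon is at some $x_+>M$.

The $\theta$-dependent terms of Eq. (22) sum to a constant, which we evaluate at the observer. The radial potential $R=\Delta^2p_r^2/\omega_0^2$ becomes

$$
R=U^2-\Delta C,\qquad U=\Sigma_0+s(v\alpha+s),\qquad C=(v\alpha+s)^2+v^2\beta^2+k\Sigma_0. \tag{24}
$$

A ray traced back from the observer is captured exactly when $R>0$ for all $x>x_+$. The shadow $\mathcal S$ is the closure of the set of captured points $(\alpha,\beta)$.

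### B. The shadow as an intersection of discs

Introduce

$$
\Phi(x,H)=2HU-H^2\Delta-C,\qquad\text{so that}\qquad \Delta\Phi=R-(H\Delta-U)^2. \tag{25}
$$

Unlike $R$, this function is only quadratic in $x$. Set $H=1+v\tau$ with $\tau>1$. Then $H^2-2H+k=v^2(\tau^2-1)$, and completing the square gives

$$
\Phi=v^2\big[\Psi(\tau)-(\tau^2-1)(x-x_\tau)^2\big],\qquad x_\tau=\frac{M(\tau+\lambda)^2}{\tau^2-1}, \tag{26}
$$

where

$$
\Psi(\tau)=f(\tau)-(\alpha-s\tau)^2-\beta^2,\qquad
f(\tau)=\frac{M^2(\tau+\lambda)^4}{\tau^2-1}-Q^2(\tau+\lambda)^2-c(\tau^2-1). \tag{27}
$$

Suppose that $\Psi>0$ for all $\tau>1$. As $\tau$ runs over $(1,\infty)$, $x_\tau$ takes every value in $(M,\infty)$. So each $x>x_+$ equals some $x_\tau$, and there $R\ge\Delta\Phi=v^2\Delta\Psi>0$. The ray is captured.

Conversely, suppose that the ray is captured. Since $C\ge0$, $U$ cannot vanish for $x>x_+$, so it is positive there. Also $U(x_+)>0$. Otherwise $v\alpha+s\ne0$, so that $R(x_+)=0$ and $R'(x_+)=-\Delta'C<0$, which contradicts capture.

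The continuous function $(U+\sqrt R)/\Delta$ therefore tends to $\infty$ at the horizon and to $1+v$ at infinity. For each $\tau>1$ it equals $1+v\tau$ at some $x$. There $\Phi=0$, and Eq. (26) gives $\Psi(\tau)\ge0$. We have shown that

$$
\{\Psi>0\text{ for all }\tau\}\subset\{\text{captured points}\}\subset\{\Psi\ge0\text{ for all }\tau\}. \tag{28}
$$

Next we use the expansion

$$
\frac{(\tau+\lambda)^4}{\tau^2-1}=\tau^2+4\lambda\tau+6\lambda^2+1+\frac{(\lambda+1)^4}{2(\tau-1)}-\frac{(\lambda-1)^4}{2(\tau+1)}. \tag{29}
$$

It gives $f''\ge\Psi''>2(M^2-Q^2-c-s^2)>0$. Thus $f$ and $\Psi$ are strictly convex and tend to $+\infty$ at both ends of $(1,\infty)$. Moreover

$$
f=(\tau^2-1)\,(x_\tau^2-Q^2x_\tau/M-c)>0,
$$

because the last factor increases for $x_\tau\ge M$ and is positive at $x_\tau=M$.

Let $\tau_*$ be the minimum point of $f$. The function $\min_\tau\Psi$ is concave and continuous in $(\alpha,\beta)$. At $(s\tau_*,0)$ it equals $f(\tau_*)>0$. Hence the last set in Eq. (28) is the closure of the first, and

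$$
\boxed{\;\mathcal S=\bigcap_{\tau>1}\big\{(\alpha-s\tau)^2+\beta^2\le f(\tau)\big\}.\;} \tag{30}
$$

For the Kerr–Sen BH,

$$
f=\frac{[M(\tau+\lambda)^2-b(\tau^2-1)]^2}{\tau^2-1}-z^2(\tau^2-1). \tag{31}
$$

At fixed $M$, $a$ and $\theta_0$ the centres of the discs are fixed. Their squared radii obey

$$
\partial_\lambda f=2(\tau+\lambda)(2Mx_\tau-Q^2)>0,\qquad \partial_bf=-2(\tau^2-1)(x_\tau-b)<0 .
$$

At equal $Q$, the Kerr–Sen value of $f$ exceeds the Kerr–Newman value by $b^2(\tau^2-1)$. Since $\min_\tau\Psi$ is attained, a strict pointwise increase of $f$ places the old shadow in the interior of the new one.

Finally, the points $(s\tau_*,\pm\sqrt{f(\tau_*)})$ satisfy $\Psi(\tau_*)=\Psi'(\tau_*)=0$. They belong to $\mathcal S$ by convexity of $\Psi$. They are also antipodal points of the disc $\tau_*$, which contains $\mathcal S$.

**Result 3.** *At every subextremal spin and every inclination, the shadow is the convex set (30), and its largest diameter is $d=2\min_{\tau>1}\sqrt f$. Kerr–Sen shadows are strictly nested: they grow with $k$ and shrink with $r_2$. For $Q\ne0$, the Kerr–Newman shadow lies in the interior of the Kerr–Sen shadow with the same $M,a,Q,\theta_0,k$.*

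The last statement proves the observation of Ref. [11] and extends it to plasma.

### C. Exact degeneracies

**Kerr–Newman shadows.** Equation (30) depends only on $(k,M,Q^2,c,s)$. Given a Kerr–Newman BH with spin $a_N$ and inclination $\theta_N$, take the Kerr–Sen BH with the same $M$ and $Q$ and with

$$
a^2=a_N^2+b^2,\qquad a\sin\theta_0=a_N\sin\theta_N. \tag{32}
$$

It has the same $c$ and $s$. It is subextremal, since $(M-b)^2-a^2=M^2-Q^2-a_N^2$. The two shadows are therefore identical for every $k$. The mechanism, a constant in $\Sigma$ absorbed by a change of spin and inclination, is analogous to the NUT degeneracy of Ref. [13].

Equation (32) identifies the Kerr–Newman configurations with the Kerr–Sen configurations that have $z\ge b$. It remains to compare Kerr–Sen configurations with one another.

**What the shadow determines.** Two shadows are *congruent* if an isometry of the sky plane maps one onto the other. An unknown distance only rescales all the length parameters together, so it needs no separate treatment.

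Let $s>0$. A chord of $\mathcal S$ of length $d$ has its endpoints on the circle $\tau_*$. At such a point $\Psi$ attains its minimum at $\tau_*$, so $\Psi'(\tau_*)=2s(\alpha-s\tau_*)=0$. The longest chord is therefore unique, and its perpendicular bisector is the axis $\beta=0$. In particular, the shadow is circular exactly when $s=0$.

For $\tau$ near $\tau_*$, consider the point

$$
\alpha=s\tau-\frac{f'(\tau)}{2s},\qquad\beta=\sqrt{f(\tau)-\frac{f'(\tau)^2}{4s^2}}. \tag{33}
$$

It satisfies $\Psi(\tau)=\Psi'(\tau)=0$, so it lies both in $\mathcal S$ and on the circle $\tau$. Hence, for $\sigma$ near $s\tau_*$, the rational function

$$
\mathcal F(\sigma)=f(\sigma/s)
$$

equals the squared distance from $(\sigma,0)$ to the farthest point of $\mathcal S$.

A congruence preserves the longest chord, its midpoint and its bisector. Congruent shadows therefore have the same $\mathcal F$, up to $\sigma\to\pm\sigma+\text{const}$. By Eq. (29), the residues of $\mathcal F$ are

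$$
\tfrac12M^2s(\lambda+1)^4\quad\text{at }\sigma=s,\qquad\qquad-\tfrac12M^2s(\lambda-1)^4\quad\text{at }\sigma=-s. \tag{34}
$$

Their sum is positive, and a reflection of $\sigma$ would reverse its sign. So only a translation is possible.

**Plasma.** For $k>0$ there are two poles, while for $k=0$ there is one. The separation of the two poles gives $s$, and their midpoint gives the origin. The ratio of the residues gives $\lambda$, and either residue then gives $M$. The remaining polynomial $Q^2(\tau+\lambda)^2+c(\tau^2-1)$ gives $Q^2$ and $c$, and hence $b$ and $z$.

**Vacuum.** For $k=0$, put $\tau=1+2M^2q$ with $q>0$. Equation (31) factorizes as

$$
f=\frac{\tau+1}{\tau-1}\prod_\pm\big[M(\tau+1)-(b\mp z)(\tau-1)\big],
$$

and the shadow becomes

$$
\boxed{\;\mathcal S=\bigcap_{q>0}\Big\{(\alpha-s-2jq)^2+\beta^2\le\frac4q(1+\mu_0q)(1+\mu_+q)(1+\mu_-q)\Big\},\;} \tag{35}
$$

where

$$
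j=M^2s,\qquad\mu_0=M^2,\qquad\mu_\pm=M(M-b\pm z)>0. \tag{36}
$$

Apart from the translation by $s$, this set depends only on $j$ and on the *unordered* triple $\{\mu_0,\mu_+,\mu_-\}$. Conversely, the residue of $\mathcal F$ is $8j$, and its zeros are displaced from its pole by $-2j/\mu_0$ and $-2j/\mu_\pm$. So the shadow determines these data.

**Result 4.** *Consider two Kerr–Sen shadows, the first with $s>0$ and plasma parameter $k$.*

*(a) If $k>0$, they are congruent if and only if the configurations and the plasma parameters are equal.*

*(b) If $k=0$, they are congruent if and only if the second is also a vacuum shadow and has the same $j$ and the same triple $\{\mu_0,\mu_+,\mu_-\}$, counted with multiplicity.*

To list the configurations with a given vacuum shadow, we choose which member of the triple is $M^2$. Calling it $\mu_1$ and the others $\mu_2,\mu_3$, Eq. (36) gives

$$
M=\sqrt{\mu_1},\qquad b=\frac{2\mu_1-\mu_2-\mu_3}{2M},\qquad z=\frac{|\mu_2-\mu_3|}{2M},\qquad s=\frac{j}{\mu_1}.
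$$

Every choice is subextremal. Indeed $M-b=(\mu_2+\mu_3)/(2M)>0$, and

$$
(M-b)^2-a^2=\frac{\mu_1\mu_2\mu_3-j^2}{\mu_1^2}
$$

has a symmetric numerator. The only restriction is $b\ge0$, which says that $\mu_1$ is at least the mean of the triple.

The smallest member $\mu_-$ qualifies only if all three are equal. The member $\mu_+$ qualifies exactly when $3z\ge b$. It gives the *twin* configuration

$$
\boxed{\;M'=\gamma M,\qquad b'=\frac{3z-b}{2\gamma},\qquad z'=\frac{z+b}{2\gamma},\qquad s'=\frac{s}{\gamma^2},\qquad\gamma=\sqrt{1+\frac{z-b}{M}}.\;} \tag{37}
$$

The twin differs from the original unless $z=b$. It is a Kerr BH exactly when $b=3z$. Since $z'-b'=(b-z)/\gamma$, one member of each pair satisfies the Kerr–Newman condition $z\ge b$. If $3z<b$, there is no twin and that condition fails. This completes the classification.

**Result 5.** *Let a Kerr–Sen BH have $a\sin\theta_0>0$. The table gives necessary and sufficient conditions for its shadow to be congruent to that of a comparison BH with arbitrary mass, spin, inclination and plasma parameter.*

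| Comparison BH | Vacuum, $k=0$ | Plasma, $0<k<1$ |
|---|---|---|
| Kerr | $r_2=0$ or $r_2=6a\cos\theta_0$ | $r_2=0$ |
| Kerr–Newman | $r_2\le6a\cos\theta_0$ | $r_2\le2a\cos\theta_0$ |
| A different Kerr–Sen configuration | $r_2\le6a\cos\theta_0$ and $r_2\ne2a\cos\theta_0$ | never |

*When a second Kerr–Sen configuration exists, it is unique and is given by Eq. (37).*

Equation (35) shows that twins have equal shadows for $s=0$ too. Setting $b=0$, we conclude that **every Kerr vacuum shadow with $z=a\cos\theta_0>0$ is also cast by a charged Kerr–Sen BH**, with

$$
M'=\sqrt{M(M+z)},\qquad\frac{r_2'}{M'}=\frac{3z}{M+z}. \tag{38}
$$

The ratio $r_2'/M'$ takes every value in $(0,3/2)$, so the effect is not confined to small charges.

For example, the Kerr configuration $(M,b,z,s)=(1,0,\frac{11}{25},\frac{33}{100})$ has the twin $(\frac65,\frac{11}{20},\frac{11}{60},\frac{11}{48})$. One point can be checked without Eq. (30). The Kerr spherical orbit at $r=3$ has $\xi=-2a$ and Carter constant $27\omega_0^2$, and so

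$$
\alpha=\tfrac{11}{6},\qquad\beta^2=27+z^2-4a^2\cot^2\theta_0 .
$$

Shift $\alpha$ by $s'-s$ and insert this point into Eq. (24) for the twin. At $x=43/15$ one finds $U=1075/128$, $\Delta=625/256$ and $C=1849/64$. These give $R=R'=0$, so the point is critical for the twin as well.

## V. CONSTRAINTS FROM THE EHT OBSERVATIONS OF M87\* AND SGR A\*

The shadow lies in a disc of diameter $d$. Its width in any direction and its area-equivalent diameter are therefore at most $d$. Dropping the $z^2$ term in Eq. (31) and using $d\le2\sqrt{f(\tau)}$ gives

$$
r_2\le\frac{2M(\tau+\lambda)^2-d\sqrt{\tau^2-1}}{\tau^2-1}\qquad\text{for every }\tau>1. \tag{39}
$$

This holds for every spin and inclination. It is sharp, with equality for $z=0$ and $\tau=\tau_*$.

We adopt the $1\sigma$ shadow diameters used in Ref. [9]: $(11\pm1.5)M$ for M87\* and $(9.5\pm1.4)M$ for Sgr A\*. In vacuum, the choices $\tau=2.2$ and $\tau=2.7$ give

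$$
r_2<0.486M\quad(\text{M87*}),\qquad\qquad r_2<1.124M\quad(\text{Sgr A*}). \tag{40}
$$

These agree with the values $0.481M$ and $1.114M$ found in Ref. [9] for $a=0.1M$ and $\theta_0=90^\circ$, and they are close to the bounds of Ref. [10]. Equation (39) shows that no other spin or inclination can weaken them.

The vacuum assumption is essential. Equation (31) implies $f\ge[(M-b)^2-z^2]\lambda^2$, so $d\to\infty$ as $k\to1$. A lower limit on the diameter cannot bound $r_2$ if $k$ is unrestricted.

Result 5 limits what better resolution can add. Consider a Kerr BH with $a=0.2M$ seen at $\theta_0=17^\circ$, the inclination usually assumed for M87\*. By Eq. (37) its twin has

$$
M'\simeq1.09M,\qquad r_2'\simeq0.48M',\qquad a'\simeq0.09M',\qquad\theta_0'\simeq29^\circ .
$$

The mass difference is smaller than the 14% uncertainty adopted for M87\* in Ref. [9], and the two vacuum shadows have exactly the same size and shape. Separating them requires other information, such as an independent mass-to-distance ratio, spin or inclination. The Kerr–Newman degeneracy (32) persists even when the mass, the distance and the position of the BH on the sky are known exactly.

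## VI. CONCLUSION AND DISCUSSION

For the thin disk, we obtained the flux in closed form and a sharp bound on the efficiency. We proved that the flux, temperature, face-on spectrum and efficiency increase with $r_2$ for all subextremal prograde and retrograde spins. The pointwise comparison is made at fixed Boyer–Lindquist radius, and the spectrum neglects light bending.

For the shadow, the representation (30) proves the dependence on $r_2$ and $k$ at every inclination. It also shows that the similarity between Kerr–Sen and Kerr–Newman shadows noted in Refs. [9,11,12] becomes an identity after the change of spin and inclination (32).

In vacuum the shadow is symmetric in the three quantities $M^2$ and $M(M-r_2/2\pm a\cos\theta_0)$. Shadow uniqueness, which holds within the Kerr family [15], therefore fails in EMDA gravity on an open set of parameters. The degeneracy is discrete, so a local parameter fit can miss it, and searches for $r_2$ should include both branches of Eq. (37).

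These statements concern the shadow seen from infinity. They do not assert that the brightness distributions coincide. Whether photon-ring or polarization measurements can separate the twins in practice remains open.
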